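\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fte}{Fte}
\DeclareMathOperator{\HSL}{HSL}

\begin{document}
\title[Frobenius test exponents]{A short proof of the uniform bound for Frobenius test exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\fm)$ be a local ring of prime characteristic. We give a short proof that the Frobenius test exponents of the parameter ideals of $R$ are uniformly bounded if $R$ is generalized Cohen-Macaulay, or if Frobenius acts nilpotently on $H^i_{\fm}(R)$ for all $i<\dim R$. One diagram chase treats both cases. It bounds the exponents by the sum of the Hartshorne-Speiser-Lyubeznik numbers of the modules $H^i_{\fm}(R)$.
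\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\fm)$ is a Noetherian local ring of dimension $d$ and prime characteristic $p$. For an ideal $I$, write $I^{[p^e]}=(r^{p^e}\mid r\in I)$. The {\it Frobenius closure} $I^F$ consists of the $a\in R$ with $a^{p^e}\in I^{[p^e]}$ for some $e$. One would like a single $e$ to decide membership in $I^F$ for many ideals at once. Brenner \cite{B06} showed that this cannot be done for all ideals in general, so attention has centered on {\it parameter ideals}, those generated by a system of parameters. Their {\it Frobenius test exponent} is
$$\Fte(R)=\inf\{e\ge 0\mid (\fq^F)^{[p^e]}=\fq^{[p^e]}\text{ for all parameter ideals }\fq\}.$$
Katzman and Sharp \cite{KS06} proved that $\Fte(R)$ is finite for Cohen-Macaulay rings, and Huneke, Katzman, Sharp and Yao \cite{HKSY06} extended this to generalized Cohen-Macaulay rings. Quy \cite{Q19} shortened the latter proof and added the rings whose lower local cohomology is nilpotent under Frobenius. Maddox \cite{Mad19} adapted Quy's method to a class containing both. See \cite{MM26} for a survey.

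All of these proofs use the finiteness of the Hartshorne-Speiser-Lyubeznik numbers $h_i=\HSL(H^i_{\fm}(R))$, recalled in Section 2. This input is unavoidable, since $\Fte(R)\ge \max_i h_i$ by \cite{HQ19}. Quy divides by a filter regular sequence one element at a time, and follows a relative Frobenius action on the local cohomology of each quotient. His argument needs the theory of standard parameter ideals in the first case and a theorem of Polstra and Quy \cite{PQ19} in the second. Maddox replaces these two inputs by a second induction, which produces uniform annihilators. Both obtain the bound $\sum_i\binom{d}{i}h_i$, in general with an extra term for moving $\fq$ into a high power of $\fm$. For generalized Cohen-Macaulay rings, a recent preprint of Huong and Quy \cite{HQ26} states the bound $\lceil\log_p(2n_0)\rceil+\max_i h_i$, where $\fm^{n_0}$ kills the lower local cohomology. It uses standard sequences, limit closures and splitting theorems for local cohomology.

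The purpose of this paper is to prove the Main Theorem of \cite{Q19} using only the finiteness of the $h_i$ and textbook properties of the Koszul and \v{C}ech complexes. The binomial coefficients and the extra term both disappear from the bound.

\begin{maintheorem}
Suppose that one of the following holds:
\begin{enumerate}
\item $R$ is generalized Cohen-Macaulay, that is, $H^i_{\fm}(R)$ is finitely generated for all $i<d$;
\item the Frobenius action on $H^i_{\fm}(R)$ is nilpotent for all $i<d$.
\end{enumerate}
Then
$$\Fte(R)\le \sum_{i=0}^d \HSL(H^i_{\fm}(R))<\infty .$$
\end{maintheorem}

We represent an element of $\fq^F/\fq$ by a cocycle in the tensor product of the \v{C}ech and Koszul complexes, and remove its $d+1$ components one by one. The leading component defines nilpotent classes in some $H^i_{\fm}(R)$, so it can be removed after $h_i$ applications of Frobenius. To {\it prove} that these classes are nilpotent we may apply Frobenius as often as we like, without affecting the bound. This is why no uniform statement about parameter ideals is needed.

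Several ideas are borrowed. Removing components one by one is how Roberts \cite{R76} and Schenzel \cite{Sch82} annihilate the homology of free complexes (see \cite[Section 8.1]{BH98}); we apply Frobenius where they multiply by an annihilator of local cohomology. Killing an obstruction by Frobenius, while replacing $\fq$ by a Frobenius power, comes from \cite{Q19}, which is the closest earlier work. Lifting local cohomology classes to Koszul cohomology is familiar from the theory of Buchsbaum rings \cite{SV86}.

Section 2 fixes notation and Section 3 contains the proof.

\section{Preliminaries}

Fix a parameter ideal $\fq=(x_1,\ldots,x_d)$. For $J\subseteq\{1,\ldots,d\}$ put $x_J=\prod_{k\in J}x_k$.

\subsection{Frobenius actions on local cohomology}
Let $(C,\partial)$ be the \v{C}ech complex on $x_1,\ldots,x_d$. Thus $C^i=\bigoplus_{|J|=i}R_{x_J}$, $C^0=R$, and $H^i(C)=H^i_{\fm}(R)$. Taking $p$-th powers in each $R_{x_J}$ gives an additive map $F\colon C\to C$ which commutes with $\partial$ and satisfies $F(rc)=r^pF(c)$. It induces the Frobenius action on $H^i_{\fm}(R)$. A class is {\it nilpotent} if some power of $F$ kills it.

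\begin{theorem}[{\cite[Proposition 1.11]{HS77}, \cite[Proposition 4.4]{L97}; see also \cite{Sh07}}]\label{HSL}
For each $i$ there is an integer $h\ge 0$ such that $F^h$ kills every nilpotent class in $H^i_{\fm}(R)$.
\end{theorem}

The least such $h$ is the {\it Hartshorne-Speiser-Lyubeznik number} $h_i=\HSL(H^i_{\fm}(R))$. It does not depend on $\fq$.

\subsection{The \v{C}ech-Koszul complex}
Let $\Lambda$ be the exterior algebra over $R$ on $\eps_1,\ldots,\eps_d$, with its usual basis $\{\eps_J\}$. The Koszul cochain complex $K_e$ on $x_1^{p^e},\ldots,x_d^{p^e}$ is $\Lambda$, with differential given by left multiplication by $\xi_e=\sum_k x_k^{p^e}\eps_k$. Recall that $\fq^{[p^e]}$ kills the cohomology of $K_e$ and that $H^d(K_e)=R/\fq^{[p^e]}$. Recall also that $\varinjlim K_e=C$, with the $R$-linear transition maps $\eps_J\mapsto x_J^{p^{e+1}-p^e}\eps_J$ (see \cite[Sections 1.6 and 3.5]{BH98}).

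Set $T_e=C\otimes_R K_e$. Thus $T_e^n=\bigoplus_i C^i\otimes\Lambda^{n-i}$, and the differential is
$$D_e(c\otimes\eps_J)=\partial c\otimes\eps_J+(-1)^i\,c\otimes(\xi_e\wedge\eps_J)\qquad (c\in C^i).$$
Let $\partial$ and $F$ act on an element $\sum_J c_J\otimes\eps_J$ through its coefficients $c_J$. Then $FD_e=D_{e+1}F$, so $F$ is an additive chain map $T_e\to T_{e+1}$.

For $z\in T^n_e$, let $z_i$ be its component in $C^i\otimes\Lambda^{n-i}$. The {\it level} of $z$ is the largest $i$ with $z_i\neq0$, and the level of $0$ is $-1$. By the formula for $D_e$, if $z$ has level at most $i$, then
\begin{equation}\label{lead}
D_ez\text{ has level at most }i+1,\quad\text{and}\quad (D_ez)_{i+1}=\partial z_i .
\end{equation}
Finally, let $\pi_e\colon T_e\to C\otimes\Lambda^0=C$ be the projection, which is a chain map. The following facts are standard.

\begin{lemma}\label{standard}
\
\begin{enumerate}
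\item The map $z\mapsto z_0\in C^0\otimes\Lambda^d=R$ induces an isomorphism $H^d(T_e)\cong R/\fq^{[p^e]}$. Under these isomorphisms $F$ sends $a+\fq^{[p^e]}$ to $a^p+\fq^{[p^{e+1}]}$.
\item For each $j$, the images of the maps $H^j(\pi_e)$, $e\ge0$, form an ascending chain of submodules with union $H^j_{\fm}(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L$ is a complex with $\fm$-torsion cohomology, then the projection $C\otimes L\to C^0\otimes L=L$ is a quasi-isomorphism. Indeed, its kernel has a finite filtration whose quotients are shifts of the exact complexes $L_{x_J}$, $J\ne\emptyset$. Taking $L=K_e$ gives (1). Taking $L=C$ and interchanging the factors shows that $\varinjlim\pi_e\colon C\otimes C\to C$ is a quasi-isomorphism. This gives (2), because cohomology commutes with direct limits.
\end{proof}

\section{Proof of the main theorem}

The hypotheses are used only through the following property.
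\begin{itemize}
\item[$(\star)$] For every $j<d$ and $\eta\in H^j_{\fm}(R)$, the module $\sum_{m\ge0}R\,F^m(\eta)$ is finitely generated.
\end{itemize}
In case (1) this module is a submodule of a finitely generated module. In case (2) only finitely many $F^m(\eta)$ are nonzero. From now on we assume only $(\star)$.

\begin{lemma}\label{lift}
Let $j<d$, and let $y\in C^j\otimes\Lambda^s$ satisfy $\partial y=0$. Then there is an $e_0$ such that, for all $e\ge e_0$ and all $m\ge 0$, some cocycle $v\in T_e^{j+s}$ of level at most $j$ has $v_j=F^my$.
\end{lemma}

\begin{proof}
By additivity we may assume that $y=c\otimes\eps_J$ with $\partial c=0$. By $(\star)$ and Lemma \ref{standard}(2), there is an $e_0$ such that for $e\ge e_0$ the image of $H^j(\pi_e)$ contains the classes of all the $F^mc$. So $F^mc=\pi_e(t)+\partial b$ for some cocycle $t\in T_e^j$ and some $b\in C^{j-1}$. After adding $D_e(b\otimes1)$ to $t$, we have $t_j=F^mc\otimes 1$. As $t$ has degree $j$, its level is at most $j$. Right multiplication by $\eps_J$ commutes with $D_e$, so we can take $v=t\wedge\eps_J$.
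\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $a\in\fq^F$, and let $\alpha_e\in H^d(T_e)$ correspond to $a^{p^e}+\fq^{[p^e]}$ under Lemma \ref{standard}(1). Then $F\alpha_e=\alpha_{e+1}$, and $\alpha_e=0$ for all large $e$.

\begin{claim}
Let $0\le i\le d$. If $\alpha_e$ is represented by a cocycle $z$ of level at most $i$, then $\alpha_{e+h_i}$ is represented by a cocycle of level at most $i-1$.
\end{claim}

Since $\alpha_{e+n}=0$ for large $n$, we can write
$$F^nz=D_{e+n}w\qquad\text{with } n\ge0 \text{ and } w\in T^{d-1}_{e+n}.$$
Choose such a pair $(n,w)$ for which the level $j$ of $w$ is as small as possible. Note that $j<d$, because $w$ has degree $d-1$. Suppose that $j\ge i$. Then $\partial w_j=F^nz_{j+1}=0$ by \eqref{lead}. For large $m$, Lemma \ref{lift} gives a cocycle $v\in T^{d-1}_{e+n+m}$ of level at most $j$ with $v_j=F^mw_j$. Then
$$F^{n+m}z=D_{e+n+m}(F^mw-v),$$
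and $F^mw-v$ has level less than $j$. This contradicts our choice. Hence $j\le i-1$.

Applying \eqref{lead} to $z$ and to $w$, we now get
$$\partial z_i=0\qquad\text{and}\qquad F^nz_i=\partial w_{i-1}.$$
So the coefficients of $z_i$ are \v{C}ech cocycles whose classes in $H^i_{\fm}(R)$ are nilpotent. By Theorem \ref{HSL}, we have $F^{h_i}z_i=\partial u$ for some $u\in C^{i-1}\otimes\Lambda^{d-i}$ (where $C^{-1}=0$). The cocycle $F^{h_i}z-D_{e+h_i}u$ represents $\alpha_{e+h_i}$, and it has level at most $i-1$ by \eqref{lead}. This proves the Claim.

Every cocycle representing $\alpha_0$ has level at most $d$. Put $h=h_0+\cdots+h_d$ and apply the Claim for $i=d,d-1,\ldots,0$. We find that $\alpha_h$ is represented by $0$, that is, $a^{p^h}\in\fq^{[p^h]}$. As $h$ depends on neither $a$ nor $\fq$, we conclude that $\Fte(R)\le h$.
\end{proof}

\begin{remark}
\
\begin{enumerate}
\item For a Cohen-Macaulay ring the bound reads $\Fte(R)\le h_d$, as in \cite{KS06}. For an $F$-injective generalized Cohen-Macaulay ring all the $h_i$ vanish, and we recover Ma's theorem \cite{Ma15} that its parameter ideals are Frobenius closed.

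\item The same bound holds for the rings of \cite{Mad19}, in which each $H^j_{\fm}(R)$ with $j<d$ is finitely generated modulo its nilpotent classes. Indeed, if $\eta_1,\ldots,\eta_r$ generate it modulo those classes, then $F^m(H^j_{\fm}(R))\subseteq\sum_k R\,F^{h_j}(\eta_k)$ for all $m\ge h_j$, so $(\star)$ holds.

\item The sum cannot be replaced by the maximum. Let $k$ be a field of characteristic $p$ and let $R=k[[x,y]]/(xy^p,y^{p^2})$, so that $d=1$. Then $H^0_{\fm}(R)=y^pR$, and $H^1_{\fm}(R)$ has the $k$-basis $y^sx^{-t}$ with $0\le s<p$ and $t\ge1$. Hence $h_0=h_1=1$. The nilpotent element $y$ lies in $(x)^F$, but $y^p\notin(x)$. Therefore $\Fte(R)=2=h_0+h_1$.
\end{enumerate}
\end{remark}

\end{document}
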